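\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem*{InTheo}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\newtheorem{Not}[Theo]{Notation}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\pp}{\mathfrak{p}}

\title{Closures of torsion groups and flat models of full level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$. Drinfeld bases of the $q$-torsion give a
finite flat cover of the moduli space of elliptic curves, also in
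characteristic $p$. Whether there is a flat notion of full level structure in
higher dimension is a question going back to Katz and Mazur. We answer it in
the negative. If $(g-1)(q-1)>2$, no finite flat cover of the Siegel moduli
space of genus $g$ extends the cover of level $q$ together with its universal
basis. In particular, the model defined by normalization is not
Cohen--Macaulay. We prove similar results for $p$-divisible groups without
polarization.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^n$ with $p$ prime and $n\geq1$, and let $E$ be the universal
deformation of a supersingular elliptic curve in characteristic $p$, over a
ring $R$. The torsion subgroup $E[q]$ is the spectrum of $R[Z]/(f)$, with $f$
monic of degree $q^2$. Adjoin the roots of $f$ to $R$, label them by
$(\ZZ/q)^2$, and require the labelling to respect addition. The resulting ring
classifies Drinfeld bases of $E[q]$. It is regular, and finite flat over $R$
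\cite{Drinfeld,KM}. This gives the standard integral models of modular curves.

For groups of higher dimension there is no single polynomial $f$, and one uses
the characteristic polynomial of a generic element instead. This is the idea
behind the $S$-closures of Gioia \cite{Gioia}, which generalize the Galois
closure of Bhargava and Satriano \cite{BS} and the full sets of sections of
Katz and Mazur \cite[\S1.8]{KM}. Katz and Mazur considered level structures on
arbitrary finite flat commutative groups in these terms, but Chai and Norman
\cite{CN} found that flatness already fails for $\mu_p\times\mu_p$.

The problem is then to find a definition that is flat. Wake \cite{Wake} solved
it for $\mu_p\times\mu_p$, and Guan \cite{Guan} for $G\times G$ with $G$ of
order $p$ or truncated $p$-divisible of height one. Kottwitz and Wake
\cite{KW} constructed a flat scheme of single primitive points for every
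truncated $p$-divisible group. Guan also showed that no natural definition
covers all finite flat commutative groups at once, which leaves open the cases
of abelian varieties and $p$-divisible groups. In the absence of a definition,
models of level $q$ are usually obtained by normalization, as in
\cite{Lan,PS}. To our knowledge it was not known whether these are
Cohen--Macaulay, as the Siegel models of parahoric level are \cite{He}.

We show that there is no flat definition for principally polarized abelian
varieties, even if a level structure may include data besides the torsion
points.

\begin{InTheo}[Theorem \ref{main} and Corollary \ref{siegel}]
Suppose $(g-1)(q-1)>2$. Let $X$ be the Siegel moduli scheme of genus $g$, with
auxiliary level prime to $p$, over $W(\overline{\FF}_p)[\zeta_q]$. The cover of
$X[1/p]$ given by the symplectic bases of the $q$-torsion has no finite flat
extension to $X$ on which the universal basis extends. The normalization of
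$X$ in this cover is not Cohen--Macaulay.
\end{InTheo}

This covers all $g\geq2$ and all $q$, except for $(g,q)=(2,2)$, $(2,3)$ and
$(3,2)$, which we do not decide. We also answer the question in the form
considered in \cite{Wake,Guan}.

\begin{InTheo}[Theorem \ref{second}]
For all $c,d\geq2$ there is a $p$-divisible group $\GG$ of dimension $d$ and
height $c+d$ over $W(\overline{\FF}_p)[[u_1,u_2]]$ with the following
property. For no $q$ is there a flat closed subscheme of $\GG[q]^{c+d}$ that
becomes the scheme of bases after inverting $p$.
\end{InTheo}

In Section \ref{prelim} we recall what we need about closures and
deformations. In Section \ref{models} we define models, and show that they all
agree over the ordinary locus. In Section \ref{monogenic} we compute the
closure of $E[q]$ modulo $p$, and construct a residue on its tensor powers.

The first theorem is proved in Section \ref{nonflat}, by restricting a model
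to a family of products of elliptic curves. Closures commute with every base
change, so the product formula applies to the non-reduced special fibre of the
model. It gives maps from the closure of $E[q]$ to this fibre in codimension
one. If the model is flat, these maps produce a function supported on a single
Lagrangian subgroup, and the residue shows that no such function exists. The
second theorem is proved by an explicit computation in Section \ref{example}.

\section{Preliminaries}\label{prelim}

The results of this section are known. We write $k=\overline{\FF}_p$ and
$\Lambda=W(k)$, and $\tau\colon\FF_p\to\Lambda$ for the Teichm\"uller map. We
fix a primitive $q$-th root of unity $\zeta$, and put $\OO=\Lambda[\zeta]$ and
$\pi=\zeta-1$.

\begin{Theo}[{\cite[3.7, 3.12, 4.4, 6.6]{Gioia}}]\label{closure}
Let $A$ be a locally free $R$-algebra of rank $r$, with generic element
$\gamma$, and let $S$ be a finite set. There is a quotient $A^{(S)}$ of
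$A^{\otimes S}$, compatible with base change, classifying the families
$(\alpha_s)_{s\in S}$ of points of $\Spec A$ for which
$\prod_s(Z-\alpha_s(\gamma))$ divides the characteristic polynomial of
$\gamma$. Moreover:
\begin{enumerate}
\item If $\#S>r$ then $A^{(S)}=0$.
\item (Product formula.) We have
$(\prod_{i\in I}A_i)^{(S)}=\prod_{F\colon S\to I}\bigotimes_iA_i^{(F^{-1}(i))}$.
\item If $A=R[x]/(f)$ with $f$ monic, the condition on $(\alpha_s)$ is that
$\prod_s(Z-\alpha_s(x))$ divides $f(Z)$.
\end{enumerate}
\end{Theo}

\begin{Def}
Let $G=\Spec A$ be a finite locally free commutative group, and let $V$ be an
abelian group of the same order. A \emph{$V$-structure} on $G$ is a
homomorphism $\varphi\colon V\to G$ such that $(\varphi(v))_{v\in V}$ is a
point of $\Spec A^{(V)}$.
\end{Def}

Thus $V$-structures form a closed subscheme of $\Hom(V,G)$.

\begin{Lem}\label{product}
Let $0\to G^0\to G\to Q\to0$ be exact over a local ring, with $Q$ constant. A
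homomorphism $\varphi\colon V\to G$ is a $V$-structure if and only if $V\to Q$
is surjective and the restriction of $\varphi$ to its kernel $V^0$ is a
$V^0$-structure on $G^0$.
\end{Lem}
\begin{proof}
Apply the product formula to the fibres of $G\to Q$. By Theorem
\ref{closure}(1), no fibre of $V\to Q$ has more elements than the order of
$G^0$, which forces surjectivity. The condition on each fibre is then a
translate of the condition on $G^0$.
\end{proof}

Let $H$ be the universal deformation, over $\Lambda[[u_1,\dots,u_{h-1}]]$, of
a one-dimensional formal group of height $h$ over $k$. By averaging, we choose
its coordinate $x$ so that $[\tau(a)](x)=\tau(a)x$ for $a\in\FF_p$. The ring
of $H[q]$ is generated by $x$, so $(\ZZ/q)^h$-structures on $H[q]$ are
Drinfeld bases, by Theorem \ref{closure}(3). We abbreviate $x(\varphi(v))$ to
$x(v)$.

\begin{Theo}[{\cite[Proposition 4.3]{Drinfeld}}]\label{drinfeld}
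The ring of $(\ZZ/q)^h$-structures on $H[q]$ is regular local, and finite flat
over $\Lambda[[u_1,\dots,u_{h-1}]]$. For every basis $v_1,\dots,v_h$ the
elements $x(v_i)$ are a regular system of parameters.
\end{Theo}

\begin{Theo}[{Serre--Tate, see \cite[1.2.1, 2.1]{Katz}}]\label{serretate}
The deformations of an abelian variety over $k$ are those of its $p$-divisible
group, compatibly with polarizations. The deformation ring over $\OO$ of an
ordinary $p$-divisible group of dimension $d$ and height $c+d$ is
$\OO[[t_{ij}-1]]$, with $i\leq d$ and $j\leq c$. The $q$-torsion of the
universal deformation is an extension of $(\ZZ/q)^c$ by $\mu_q^d$, whose fibre
over the $j$-th basis vector is given by $r_{ij}^q=t_{ij}$. In suitable bases,
a principal polarization extends exactly over the locus $t_{ij}=t_{ji}$.
\end{Theo}

A \emph{difference} of a function $F$ on an abelian group is a function
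$a\mapsto F(a+b)-F(a)$. We say that $F$ has \emph{degree at most $j$} if all
its $(j+1)$-fold differences vanish.

\begin{Lem}\label{delta}
A nonzero function $(\ZZ/q)^\kappa\to k$ supported at $0$ has degree
$\kappa(q-1)$.
\end{Lem}
\begin{proof}
It generates a free module over the group algebra, which is
$k[b_1,\dots,b_\kappa]/(b_i^q)$. The highest nonzero power of the augmentation
ideal has exponent $\kappa(q-1)$.
\end{proof}

\section{Models}\label{models}

We treat two cases together. In both, $X$ is a smooth $\OO$-scheme of finite
type with a $p$-divisible group $\GG$ of dimension $d$ and height $c+d$. We
put $G=\GG[q]$ and $V=(\ZZ/q)^{c+d}$.
\begin{itemize}
\item[(S)] $X$ is the moduli scheme of principally polarized abelian varieties
of dimension $g=c=d$, with an auxiliary full level at least $3$ and prime to
$p$. The group $\GG$ is that of the universal abelian variety. We fix a
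symplectic form on $V$ and put $\Gamma=\mathrm{Sp}(V)$.
\item[(L)] At every closed point of the special fibre $X_k$, the completion of
$(X,\GG)$ is the universal deformation over $\OO$ of the fibre of $\GG$. We
put $\Gamma=\mathrm{GL}(V)$.
\end{itemize}
Examples of (L) come from unitary Shimura varieties of signature $(c,d)$ at a
split prime.

Over $X[1/p]$, a \emph{basis} is an isomorphism $\varphi\colon V\to G$. In
case (S) we require the Weil pairing of $\varphi(v)$ and $\varphi(w)$ to be
$\zeta^{\langle v,w\rangle}$. The bases form a $\Gamma$-torsor. The \emph{dual
basis} $\varphi'\colon V^*\to G^\vee$ is defined by requiring $\varphi(v)$ and
$\varphi'(\lambda)$ to pair to $\zeta^{\lambda(v)}$.

\begin{Def}
A \emph{model} is a finite $X$-scheme $Y$, flat over $\OO$, such that $Y[1/p]$
is the scheme of bases and the universal $\varphi$ and $\varphi'$ extend to
homomorphisms over $Y$.
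\end{Def}

In case (S) the condition on $\varphi'$ follows from that on $\varphi$. We do
not ask $\Gamma$ to act on $Y$. The normalization $N$ of $X$ in the scheme of
bases is a model, and for any other model we have $\OO_Y\subset\OO_N$.

Let $X^\circ$ be the complement in $X$ of the non-ordinary locus of $X_k$, and
let $N^\circ$ be its preimage in $N$. On $N^\circ_k$ the kernel of
$V\to G^{\text{\'et}}$ is locally constant. We write $N_W$ for the open and
closed subscheme where it equals $W$, and $U_W$ for the subgroup of $\Gamma$
acting trivially on $W$ and on $V/W$.

\begin{Pro}\label{ordinary}
Every model coincides with $N$ over $X^\circ$. If $N_W$ is not empty, then $W$
is a free summand of rank $d$, and on $N_W$ the following hold.
\begin{enumerate}
\item We have $\varphi(W)=0$ and $\varphi'(W^\perp)=0$.
\item The maps $V/W\to G^{\text{\'et}}$ and
$V^*/W^\perp\to(G^\vee)^{\text{\'et}}$ are isomorphisms.
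\item The group $U_W$ acts trivially on the scheme $N_W$.
\end{enumerate}
\end{Pro}
\begin{proof}
Since $X$ is excellent, we may work over the completed local ring $R$ at an
ordinary closed point. Let $\Spec B$ be a connected component of $N$ over $R$.
Over the fraction field of $B$, the basis determines a triple
\[
\bigl(W,\quad V/W\cong(\ZZ/q)^c,\quad W\cong\mu_q(\OO)^d\bigr).
\]
The bases with this triple form a torsor under $U_W$, so the degree of $B$ over
$R$ is at most $\#U_W$.

Evaluating $\varphi$ on lifts of the basis vectors of $(\ZZ/q)^c$ gives roots
$r_{ij}\in B$ of the $t_{ij}$. In case (S) each $r_{ij}/r_{ji}$ is a power of
$\zeta$, and we keep only the indices $i\leq j$. These roots generate the
regular ring $\OO[[r_{ij}-1]]$, of degree $\#U_W$ over $R$. Hence $B$ equals
this ring, and the component is determined by its triple. The group $U_W$
multiplies the $r_{ij}$ by powers of $\zeta$. The coordinates of $\varphi(W)$
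and $\varphi'(W^\perp)$ in the multiplicative parts are also powers of
$\zeta$. As $\zeta\equiv1\bmod\pi$, we obtain (1), (2) and (3).

The first two entries of the triple can be read from $\varphi$ at the closed
point of $\Spec B$. The third can be read from $\varphi'$, since it is dual to
the \'etale part of $\varphi'$. Therefore
$N\to\Hom(V,G)\times\Hom(V^*,G^\vee)$ is a closed immersion over $R$. It
factors through any model $Y$, so $\OO_Y\to\OO_N$ is surjective there.
\end{proof}

\section{The closure of a supersingular curve}\label{monogenic}

Let $E_0$ be a supersingular elliptic curve over $k$, with universal
deformation $E$ over $\Lambda[[u]]$. Let $D$ be the ring of
$(\ZZ/q)^2$-structures on $E[q]$. We make $D$ an $\OO$-algebra by sending
$\zeta$ to the Weil pairing of the two standard basis vectors. It is finite
over $\OO[[u]]$, and flat because both rings are regular of dimension two.

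A \emph{line} is a cyclic subgroup $\ell\subset(\ZZ/q)^2$ of order $q$. We
choose a generator $v_\ell$ of each line. In characteristic $p$ we put
\[
\xi(v)=x(p^{n-1}v)^p.
\]
The first part of the next lemma is the description of the supersingular
crossings in \cite[Chapter 13]{KM}.

\begin{Lem}\label{branches}
\begin{enumerate}
\item Up to a unit, $\pi$ is the product of the pairwise non-associate primes
$x(v_\ell)$. If $v$ generates $(\ZZ/q)^2/\ell$, the branch $D/(x(v_\ell))$ is
$k[[x(v)]]$. At its generic point the kernel of $\varphi$ is $\ell$.
\item Let $\varepsilon_\ell\in(D/\pi)[1/u]$ be the idempotent of this branch.
Then $\varepsilon_\ell\,\xi(v)$ lies in $D/\pi$, and is a unit multiple of the
class of $\pi/x(v_\ell)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The Weierstrass polynomial of $[p^j]$, for $j\leq n$, is
$\prod_{p^jw=0}(Z-x(w))$, since $D$ is a domain of characteristic zero. Its
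linear coefficient is $p^j$ times a unit. Comparing $j=n$ and $j=n-1$, we see
that $p$ is associate to the product of the $x(w)$ with $w$ of order $q$, that
is, to $\prod_\ell x(v_\ell)^{q-q/p}$. It is also associate to $\pi^{q-q/p}$,
and $D$ is factorial. This gives the factorization of $\pi$.

Theorem \ref{drinfeld} gives the description of each branch. A branch is
finite over $k[[u]]$, so its generic point is ordinary. By Lemma
\ref{product} the kernel of $\varphi$ there has order $q$, and so it is
$\ell$. In particular the branches are distinct.

For (2), we compute orders of vanishing on the branch of $\ell$. There the
Weierstrass polynomial of $[p]$ is $\prod_{a\in\FF_p}(Z-a\,x(p^{n-1}v))^p$.
Since $[p]$ strictly increases orders, induction gives $\ord x(p^jv)=p^{2j}$
for $j<n$. So $\xi(v)$ has order $p^{2n-1}$. The lines other than $\ell$ are
generated by $v+av_\ell$ with $a\in\ZZ/q$, and by $v_\ell+bv$ with
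$0\neq b\in p\ZZ/q$. Hence $\pi/x(v_\ell)$ has order
\[
q+\sum_{j=1}^{n-1}(p^{n-j}-p^{n-j-1})p^{2j}=p^{2n-1}.
\]
It vanishes on the other branches, and units of a branch lift to units of $D$.
\end{proof}

\begin{Not}\label{power}
Fix $m\geq1$. Let $T=\OO[[u_1,\dots,u_m]]$, and let $\DD$ be the completed
tensor product over $\OO$ of $m$ copies of $D$. It is finite free over $T$. We
write $E_i$ for the $i$-th curve and $w_i,v_i$ for the standard basis of the
$i$-th copy of $(\ZZ/q)^2$, and put $x_i=x(w_i)$ and $y_i=x(v_i)$.

By Lemma \ref{branches}, the ring $\DD/\pi$ embeds in a product of power
series rings, one for each $m$-tuple of lines. We again call these the
branches. So $\DD/\pi$ is reduced, and consequently $\DD$ is integrally closed
in $\DD[1/p]$. The prime $\pp=(x_1,\dots,x_m)$ defines one of the branches.
\end{Not}

\begin{Pro}[The residue]\label{residue}
There is an additive map $\rho\colon\DD\to k$ such that:
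\begin{enumerate}
\item $\rho$ vanishes on $\pi\DD$;
\item $\rho$ vanishes on every element whose image in $\DD_\pp$ is divisible
by $\pi^{m+1}$;
\item $\rho\bigl(b\prod_i(\pi/y_i)\bigr)\neq0$ for every unit $b$ of $\DD$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $x,y$ be the two standard parameters of $D$, and lift $\pi/x$ to a series
$f$ in the ideal $(x,y)$ of $\OO[[x,y]]$. The ring $\OO[[x,y]]/(\pi-xf)$ is
regular of dimension two and surjects onto $D$, so it equals $D$. By Lemma
\ref{branches} we have $f(0,y)\not\equiv0\bmod\pi$. The equation
$x=\pi/f(x,y)$ can therefore be solved by iteration in
$(\OO/\pi^{m+1})((y))$, with $x$ divisible by $\pi$. Doing this in each factor
gives an $\OO$-algebra map
\[
\iota\colon\DD\to B=(\OO/\pi^{m+1})[[y_1,\dots,y_m]][1/(y_1\cdots y_m)].
\]

Let $\lambda(F)$ be the coefficient of $(y_1\cdots y_m)^{-1}$ in $\iota(F)$. A
term $x^\alpha b(y)$ can contribute to it only if every $\alpha_i$ is
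positive. Hence $\lambda$ takes values in $\pi^m\OO/\pi^{m+1}\OO$, and we put
$\rho=\pi^{-m}\lambda$. Since $\lambda$ is $\OO$-linear, (1) holds.

Modulo $\pi$, the map $\iota$ has kernel $\pp$ and takes values in a domain.
As $B$ is flat over $\OO/\pi^{m+1}$, elements outside $\pp$ map to
nonzerodivisors. So $\iota$ itself vanishes on the elements in (2). Finally,
the value in (3) is the image of $b$ in the residue field.
\end{proof}

\section{Non-existence of flat models}\label{nonflat}

In this section we prove the following result.

\begin{Theo}\label{main}
Let $z$ be a closed point of $X_k$ such that $\GG_z$ is the product of
$E_0[p^\infty]^m$ and an ordinary group, compatibly with the polarizations in
case \emph{(S)}. Suppose that
\[
(m-1)(q-1)>2\ \text{ in case \emph{(S)}},\qquad
(m-1)(q-1)>1\ \text{ in case \emph{(L)}}.
\]
Then no model is flat over $X$ at all the points above $z$.
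\end{Theo}

We fix notation and prove three lemmas first.

\begin{Not}
Let $Y$ be a model. Let $\Spec T\to X$ classify the deformation of $\GG_z$
given by the product of the $E_i[p^\infty]$ and the split lift of the ordinary
factor. Over $T$ we have
\[
G=E_1[q]\times\dots\times E_m[q]\times\mu_q^{d-m}\times(\ZZ/q)^{c-m}.
\]
We write $\varphi_i$ for the component of $\varphi$ in $E_i[q]$. Decompose
\[
V=\langle w_1,v_1\rangle\oplus\dots\oplus\langle w_m,v_m\rangle
\oplus V_\mu\oplus V_{\text{\'et}},
\]
and let $V^0$ be the sum of all the summands but the last. The universal
structures on the $E_i[q]$, together with a basis of the ordinary factor over
$\OO$, give a homomorphism $\psi\colon V\to G$ over $\DD$ that respects these
decompositions. It is a basis over $\DD[1/p]$; in case (S) we make the choices
so that it is symplectic. Put
\[
W_0=\langle v_1,\dots,v_m\rangle\oplus V_\mu,\qquad
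W_1=\langle w_1,\dots,w_m\rangle\oplus V_\mu.
\]

Let $U\subset U_{W_1}$ consist of the maps that fix
$W_1\oplus V_{\text{\'et}}$ pointwise and send $v_j$ to
$v_j+\sum_ia_{ij}w_i$, where all $a_{jj}$ are zero and, in case (S), the
matrix $(a_{ij})$ is symmetric. Then $U\cong(\ZZ/q)^\kappa$, where $\kappa$ is
$m(m-1)/2$ in case (S) and $m(m-1)$ in case (L). The hypothesis of the theorem
says that $\kappa(q-1)>m$.

The ring of $Y\times_X\Spec T$ is a finite product of local rings. Let $A$ be
the product of those at whose closed point $\varphi(V^0)=0$. For $\sigma\in U$
the basis $\psi\sigma$ is a point of $Y$ over $\DD[1/p]$. It extends to $\DD$,
because $Y$ is finite over $X$ and $\DD$ is integrally closed in $\DD[1/p]$.
As $\sigma V^0=V^0$, we obtain maps of $T$-algebras
\[
s_\sigma\colon A\to\DD.
\]
\end{Not}

\begin{Lem}\label{degree}
For every $F\in A$ the function $\sigma\mapsto\rho(s_\sigma(F))$ on $U$ has
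degree at most $m$.
\end{Lem}
\begin{proof}
The scheme $\Spec T_{(\pi)}$ maps to $X^\circ$, where $Y=N$. Let $A_1$ be the
semilocal ring of $N\times_X\Spec T_{(\pi)}$ at the points lying over
$N_{W_1}$. By Proposition \ref{ordinary}(3), the group $U$ acts on $A_1$, and
acts trivially on $A_1/\pi$. It fixes $\pi$, so
\[
(\sigma_1-1)\cdots(\sigma_{m+1}-1)A_1\subset\pi^{m+1}A_1
\]
for all $\sigma_i\in U$. At $\pp$ the kernel of $\psi\sigma$ is
$\sigma^{-1}W_1=W_1$. Hence the $s_\sigma$ extend to maps $A_1\to\DD_\pp$,
which are the translates of $s_1$ under $U$. It follows that the $(m+1)$-fold
differences of $\sigma\mapsto s_\sigma(F)$ are divisible by $\pi^{m+1}$ in
$\DD_\pp$. We conclude by Proposition \ref{residue}(2).
\end{proof}

Put $\bar A=A/\pi$ and $\bar T=T/\pi$, and let $u=u_1\cdots u_m$. The spectrum
of $\bar A[1/u]$ maps to $N^\circ_k$. Let $\varepsilon$ be the idempotent of
the preimage of $N_{W_0}$. With $\xi_i(v)=x(\varphi_i(p^{n-1}v))^p$, define
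\[
e=\varepsilon\cdot\det\bigl(\xi_i(w_j)\bigr)_{1\leq i,j\leq m}\in\bar A[1/u].
\]

\begin{Lem}\label{extend}
If $A$ is flat over $T$, then $e$ lies in $\bar A$.
\end{Lem}
\begin{proof}
The module $\bar A$ is free over the factorial ring $\bar T$. It therefore
suffices to prove that $e$ has no pole along any $u_i=0$, and we may take
$i=1$. Let $T'$ be the strict henselization of $\bar T_{(u_1)}$, and let $A'$
be a local factor of $\bar A\otimes_{\bar T}T'$. By faithful flatness it is
enough to show that $e\in A'$. The ring $A'$ embeds in $A'[1/u_1]$, which is a
product of Artinian local rings $A_\nu$. Each $\Spec A_\nu$ maps to some
$N_{W_\nu}$. If $W_0$ is not among the $W_\nu$ then $e=0$ on this factor, so
we assume that it is.

Over $T'$ the group $E_1[q]$ is connected, while the other $E_i$ are ordinary.
The \'etale quotients of $G$ and $G^\vee$ over $T'$ are constant. Let $V''$ be
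the kernel of the map from $V$ to the first of them, and let $V'^\perp$ be the
kernel of the map from $V^*$ to the second, both taken over $A'$. By
Proposition \ref{ordinary}, for every $\nu$ we have
\[
V'\subset W_\nu\subset V''\subset V^0,
\]
and $W_\nu/V'$ and $V''/W_\nu$ are free of rank one over $\ZZ/q$. So $V''/V'$
is free of rank two. As $\varphi_1(V')$ vanishes over every $A_\nu$, it
vanishes over $A'$. We obtain a homomorphism
\[
\varphi_1\colon V''/V'\to E_1[q](A').
\]

We claim that it is a $V''/V'$-structure with trivial Weil pairing. Both
conditions are closed, so we can check them over each $A_\nu$. There
$\varphi_1$ kills the line $W_\nu/V'$, so the pairing is trivial. It also maps
onto the \'etale quotient of $E_1[q]$. The connected part of $E_1[q]$ is given
by $x^q=0$, and the zero map from $\ZZ/q$ to it is a structure by Theorem
\ref{closure}(3). Lemma \ref{product} proves the claim.

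Choose a basis of $V''/V'$. The universal property of $D$ now gives a map
$D/\pi\to A'$. For the line $\ell=W_0/V'$, it sends $\varepsilon_\ell$ to
$\varepsilon$ after inverting $u_1$. By Lemma \ref{branches}(2), we have
\begin{equation}\label{regular}
\varepsilon\,\xi_1(w)\in A'\quad\text{whenever $w\in V''$ generates $V''/W_0$.}
\end{equation}

Over $A_\nu$ each $\xi_i$ is additive. Indeed, for a point $P$ of $E_i[p]$ the
value $x(P)^p$ depends only on the image of $P$ in the \'etale quotient, which
has order $p$, and $x(aP)^p=a\,x(P)^p$. The $w_j$ form a basis of $V^0/W_0$.
Replace them by a basis $w'_1,\dots,w'_m$ of $V^0/W_0$ with $w'_1$ generating
$V''/W_0$. This multiplies $e$ by an element of $\FF_p^\times$. Since
$\xi_i(w'_1)=0$ for $i\geq2$, the result is
\[
\varepsilon\,\xi_1(w'_1)\cdot\det\bigl(\xi_i(w'_j)\bigr)_{2\leq i,j\leq m},
\]
which lies in $A'$ by \eqref{regular}.
\end{proof}

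\begin{Lem}\label{values}
Suppose $F\in A$ reduces to $e$. Then $\rho(s_\sigma(F))$ is nonzero for
$\sigma=1$, and is zero for every other $\sigma\in U$.
\end{Lem}
\begin{proof}
By Proposition \ref{residue}(1) we only need $s_\sigma(F)$ modulo $\pi$, and
this can be computed at the generic points of the branches. On the branch of
$(\ell_1,\dots,\ell_m)$ the kernel of $\psi$ is
$\ell_1\oplus\dots\oplus\ell_m\oplus V_\mu$. So $s_\sigma(\varepsilon)$
vanishes there unless this subgroup is $\sigma W_0$. If it is, then
$\sigma W_0$ contains the component $a_{ij}w_i$ of $\sigma v_j$ for all
$i\neq j$. But $\sigma W_0$ meets $\langle w_1,\dots,w_m\rangle$ trivially, so
$\sigma=1$. This proves the second assertion.

For $\sigma=1$ the matrix $(\xi_i(w_j))$ becomes diagonal, and $e$ becomes
$\prod_i\varepsilon_{\langle v_i\rangle}\xi_i(w_i)$. By Lemma
\ref{branches}(2) this is a unit multiple of $\prod_i(\pi/y_i)$. We conclude
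by Proposition \ref{residue}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $Y$ is flat at all points above $z$. Then $A$ is flat over $T$, and by
Lemma \ref{extend} we can lift $e$ to $F\in A$. The function
$\sigma\mapsto\rho(s_\sigma(F))$ has degree $\kappa(q-1)$ by Lemmas
\ref{values} and \ref{delta}. By Lemma \ref{degree} it has degree at most $m$.
This contradicts $\kappa(q-1)>m$.
\end{proof}

Recall that the $a$-number of an abelian variety $B$ over $k$ is the dimension
of $\Hom(\alpha_p,B)$.

\begin{Cor}\label{siegel}
In case \emph{(S)}, suppose $(g-1)(q-1)>2$. Then no model is flat over $X$,
and no model is Cohen--Macaulay. The normalization $N$ fails to be
Cohen--Macaulay at every point above an abelian variety whose $a$-number $m$
satisfies $(m-1)(q-1)>2$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{main} to $E_0^g$ with the product polarization. A model is
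finite over the regular scheme $X$, and each of its components dominates a
component of $X$. So it is flat at a point if and only if it is
Cohen--Macaulay there.

For the last statement, $\Gamma$ acts transitively on the fibres of $N\to X$,
so the non-flat locus is the preimage of a closed subset of $X$. Every point
with $a$-number $m$ is in the closure of the Ekedahl--Oort stratum with
$a$-number $m$ and $p$-rank $g-m$ \cite{Oort}. On this stratum the local-local
part of $\GG_z$ is superspecial, and so is isomorphic to $E_0[p^\infty]^m$
with the product polarization \cite[\S6.1]{LO}. Theorem \ref{main} applies at
all its closed points.
\end{proof}

\begin{Rem}
Working over $\ZZ_p$, with bases that are symplectic up to a scalar, does not
help. After extending scalars to $\Lambda$, a finite flat cover of this kind
carrying $\varphi$ is an $\OO$-scheme through the Weil pairing. It would then
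be a Cohen--Macaulay model in our sense.
\end{Rem}

\section{An explicit example without polarization}\label{example}

In case (L) our models carry the dual basis. A closed subscheme of
$\Hom(V,G)$ need not do so, and this situation requires a separate argument.
Let $H$ be the universal deformation over $R=\Lambda[[u_1,u_2]]$ of a
one-dimensional formal group of height $3$.

\begin{Theo}\label{second}
Let $c,d\geq2$ and
$\GG=H\times\mu_{p^\infty}^{d-1}\times(\mathbb{Q}_p/\ZZ_p)^{c-2}$. No closed
subscheme of $\GG[q]^{c+d}$ that is flat over $R$ restricts to the scheme of
bases over $R[1/p]$.
\end{Theo}

We first consider $G_1=H[p]\times\mu_p$ and $V=\FF_p^4$. Let $C$ be the ring
of $\Hom(V,H[p])$. The ring of $\Hom(V,G_1)$ is the group algebra $C[V]$. We
write its points as $\varphi=(\theta,\chi)$, and put $x(v)=x(\theta(v))$. In
characteristic zero we call $\varphi$ \emph{singular} if it is not a basis.

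For $0\neq t\in V$ let $D_t$ be the quotient of $C$ classifying
$V/\langle t\rangle$-structures on $H[p]$. Complete $t$ to a basis
$t,w_1,w_2,w_3$ of determinant one, and put
\[
L_t=x(w_1)\prod_{a\in\FF_p}x(w_2+aw_1)\prod_{a,b\in\FF_p}x(w_3+aw_1+bw_2).
\]
By Theorem \ref{drinfeld}, its factors are pairwise non-associate primes of
$D_t$, and its leading form is the Moore determinant of the $x(w_i)$. So
another choice of the $w_i$ multiplies $L_t$ by a unit of $D_t$ with residue
$1$, and $L_t/L_{at}$ has residue $a$.

Fix $t_0\neq0$. Define a function $e_1$ on the singular locus over $R[1/p]$ by
\[
e_1=L_{t_0}\sum_{v\in V/\langle t_0\rangle}\chi(v)
\quad\text{where }\varphi(t_0)=0,\qquad e_1=0\quad\text{elsewhere}.
\]
It vanishes wherever $\theta$ has rank at most two.

\begin{Lem}\label{integral}
The function $e_1$ is the restriction of an element of
$C[V]\otimes_RR_{(p)}$.
\end{Lem}
\begin{proof}
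We may pass to the strict henselization of $R_{(p)}$. There $H[p]$ has \'etale
quotient $\FF_p^2$, and on its connected part $px$ is a unit multiple of
$x^p$. We treat separately each component of $\Hom(V,G_1)$, given by a map
$V\to\FF_p^2$. The function $e_1$ is zero on the component unless this map is
surjective and kills $t_0$. In that case, let $\langle t_0,w\rangle$ be its
kernel.

Put $\eta(v)=\chi(v)-1$. On the subscheme $\varphi(t_0)=0$, the expression for
$e_1$ is divisible by $x(w)\sum_a\chi(aw)$, and the sum lies in
$(p,\eta(w)^{p-1})$. So $e_1$ is a linear combination of products of $p$
factors, each equal to $x(w)$ or $\eta(w)$. Lift the coefficients to the whole
component. In each product, index the factors by $j\in\FF_p$ and replace $w$
by $w+jt_0$ in the $j$-th one. The function obtained agrees with $e_1$ where
$\varphi(t_0)=0$. Every other singular point of the component kills some
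$w+jt_0$, and there the function vanishes.
\end{proof}

\begin{Lem}\label{linear}
Suppose $F\in C$ vanishes at all points of characteristic zero where $\theta$
has rank at most two. Then $L_t$ divides $F$ in $D_t$, and the residue
$\lambda(t)\in k$ of $F/L_t$ is a linear function of $t$, where we put
$\lambda(0)=0$.
\end{Lem}
\begin{proof}
Let $t_1,t_2,w_2,w_3$ be a basis of $V$ of determinant one. The subscheme
$\theta(t_1)=\theta(t_2)=0$ is flat over $R$ and \'etale over $R[1/p]$, so $F$
vanishes on it. Thus $F=F_1x(t_1)+F_2x(t_2)$ with $F_i\in C$. Varying the
basis, we see that each prime factor of $L_t$ divides $F$ in $D_t$.

Now take $0\neq t=a_1t_1+a_2t_2$, and choose $w_1\in\langle t_1,t_2\rangle$
with $t\wedge w_1=t_1\wedge t_2$. In $D_t$ we have
\[
F/x(w_1)=\tau(-a_2)F_1+\tau(a_1)F_2.
\]
The quotient $D_t/(x(w_1))$ of $C$ is a domain of characteristic $p$. By
Theorem \ref{closure}(3) it does not depend on $(a_1,a_2)$. Neither does the
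image in it of $L_t/x(w_1)$, which is
$\bigl(x(w_2)\prod_bx(w_3+bw_2)\bigr)^p\neq0$. Hence $\lambda$ is linear on
$\langle t_1,t_2\rangle$. This plane is arbitrary, so $\lambda$ is linear.
\end{proof}

The next proof eliminates one term at a time by differences, a device familiar
from the work of Gowers \cite{Gowers}.

\begin{Lem}\label{nonintegral}
The function $e_1$ is not the restriction of an element of $C[V]$.
\end{Lem}
\begin{proof}
Suppose it is the restriction of $\sum_vF_v\chi(v)$. If $\theta$ has rank at
most two, then $(\theta,\chi)$ is singular for every $\chi$, and $e_1$
vanishes there. So Lemma \ref{linear} applies to each $F_v$, and gives a
linear function $\lambda_v$. Restrict to $\varphi(t)=0$ and compare
coefficients in $D_t[V/\langle t\rangle]$. We find
\begin{equation}\label{xray}
\sum_{a\in\FF_p}\lambda_{v+at}(t)=\beta(t)\quad\text{for all }v,t\in V,
\end{equation}
where $\beta(at_0)=a$, and $\beta$ is zero outside $\langle t_0\rangle$.

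For $a\in\FF_p$ and $s\in V$, consider the difference operator on functions of
$(v,t)$ in the direction $(-as,s)$. This direction leaves $v+at$ unchanged. So
any two such operators with the same $a$ together kill the $a$-th term of
\eqref{xray}. On the right side they act as arbitrary differences of $\beta$.
Using two for each $a$, we see that $\beta$ has degree at most $2p-1$. But in
coordinates $b_0,\dots,b_3$ adapted to $t_0$ we have
$\beta=b_0\prod_{i=1}^3(1-b_i^{p-1})$, which has degree $3p-2\geq2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
A flat subscheme as in the statement must be the schematic closure of the
scheme of bases. The bases of $\GG[q]$ are the preimage of those of $\GG[p]$
under a faithfully flat map, so we may assume $q=p$.

Let $B$ be the ring of $\GG[p]^{c+d}$. Let $I$ and $J$ be the ideals of the
closures of the bases and of the singular locus. Then $J$ is the annihilator
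of $I$. Suppose $B/I$ is flat over $R$. The ring of a finite flat group over a
local ring is isomorphic to its dual as a module over itself, so
$B/J\cong\Hom_R(I,R)$ is free. Consequently an element of $(B/J)[1/p]$ that is
integral over $R_{(p)}$, in the sense that it lies in $(B/J)\otimes_RR_{(p)}$,
lies in $B/J$.

Write $\GG[p]=G_1\times G_2$, with $G_2$ defined over $\Lambda$, and decompose
$\FF_p^{c+d}$ as $V_1\oplus V_2$ accordingly, with $V_1=V$. Let
$\varphi_{ij}\colon V_j\to G_i$ be the blocks of $\varphi$. Choose functions
$\delta(\varphi_{21})$ and $f(\varphi_{22})$ over $\Lambda$, both nonzero
modulo $p$, that in characteristic zero are supported on $\varphi_{21}=0$ and
on the bases $\varphi_{22}$ respectively. Suitable multiples of the
characteristic functions will do. Where $\delta f\neq0$, the map $\varphi$ is
singular if and only if $\varphi_{11}$ is. So $e_1(\varphi_{11})\,\delta f$
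defines a function on the singular locus. By Lemma \ref{integral} and the
previous paragraph, it is the restriction of some $F\in B$.

Now set $\varphi_{12}=0$, so that $\varphi$ is singular whenever
$\varphi_{11}$ is. Apply to $F$ a $\Lambda$-linear form on the functions of
$(\varphi_{21},\varphi_{22})$ that sends $\delta f$ to $1$. The result is an
element of $C[V]$ restricting to $e_1$, which contradicts Lemma
\ref{nonintegral}.
\end{proof}

\begin{Rem}
Besides the three Siegel cases listed in the introduction, our arguments do
not decide case (L) when $\min(c,d)=q=2$. Nor do they decide whether Theorem
\ref{second} has an analogue for $c=1$ and $d\geq2$. In the latter case a flat
model in the sense of Section \ref{models} does exist, given by Drinfeld bases
of the dual group.
\end{Rem}

\end{document}
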